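\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\fK}{\Bbbk}
\newcommand{\NA}{\mathfrak{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\tri}{\triangleright}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert series and left coideal subalgebras]{Hilbert series and left coideal subalgebras of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Sch\"afer classified the racks and two-cocycles for which all graded left coideal subalgebras of the Nichols algebra are generated in degree one. We give a short proof of this classification for all braided vector spaces but four. It uses a divisibility argument for Hilbert series, a parity count for the transpositions of $\mathbb{S}_6$, and one cyclic element which rules out all unwanted racks. For the four remaining braided vector spaces we have no new argument. Their exclusion still depends on the computer calculations of Heckenberger and Sch\"afer.
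\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be the Yetter-Drinfeld module of a finite indecomposable rack $X$ with a two-cocycle. Each subset of $X$ generates a left coideal subalgebra of the Nichols algebra $\NA(V)$. Heckenberger and Sch\"afer \cite[Theorem~8.8]{HS} determined when there are no other left coideal subalgebras in the category of $\mathbb{N}_0$-graded comodules. Their proof, the only one known to us, has three parts. Explicit elements of degree at most four restrict the rack. Dimensions of subalgebras, computed case by case there and in \cite{BLM}, confirm the examples. A few further cases are excluded by Gr\"obner basis calculations.

We shorten the first part and replace the second by an argument about cyclotomic polynomials, which needs a check only up to degree three. From the third part we remove the calculation for $\mathbb{S}_6$. No lemma of \cite{HS} is used in the proof of our main result, Theorem~\ref{thm:main}. Besides standard facts, we quote only the centralizers and the Hilbert series listed in Section~\ref{se:prelim}. These series were originally found by computer.

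\emph{This falls short of a new proof of the whole classification.} One cocycle on the tetrahedron rack and three on the cube rack are left out of Theorem~\ref{thm:main}. To obtain \cite[Theorem~8.8]{HS} in full, one has to add the calculations from \cite{HS} quoted in Remark~\ref{re:exceptional}.

In Section~\ref{se:Hilbert} we compare Hilbert series of left coideal subalgebras, using a freeness argument of Blasiak, Liu and M\'esz\'aros \cite{BLM}. Section~\ref{se:ext} treats extensions in low degrees. The conditions in degree two and the idea of using alternating cyclic sums are due to \cite[Section~4]{HS}. The simplification comes from taking right derivatives, which reduces each such sum to one relation of lower degree. In Section~\ref{se:examples} we study the transposition, tetrahedron and cube racks. The graph used for $\mathbb{S}_6$ was found in \cite{BLM} and is also the one used in \cite{HS}. The recent results on $\mathbb{S}_6$ in \cite{AAHLRV,Z} are not needed. Section~\ref{se:subracks} determines the possible racks, following the plan of \cite[Section~8]{HS}.

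\section{Preliminaries}\label{se:prelim}

The field $\fK$ is algebraically closed of characteristic zero. For standard facts on Nichols algebras we refer to \cite{HSch}.

Throughout, $X$ is a finite indecomposable rack which is a conjugacy class of a group, and $q:X\times X\to\fK^\times$ is a two-cocycle. We regard $X$ as a subset of its enveloping group $G_X$, so that $x\tri y=xyx^{-1}$, and we put $\varphi_x(y)=x\tri y$. The space $V$ with basis $(v_x)_{x\in X}$ is a Yetter-Drinfeld module over $\fK G_X$ with $\deg v_x=x$ and $x\cdot v_y=q_{x,y}v_{x\tri y}$. The scalar $t=q_{x,x}$ does not depend on $x$.

Let $c_i$ be the braiding $c_q(v_x\ot v_y)=x\cdot v_y\ot v_x$ at positions $i,i+1$ of $V^{\ot n}$, and let $R_n=c_1\cdots c_{n-1}$. With $h=x_1\cdots x_n$ we have
\begin{equation}\label{eq:rot}
R_n(v_{x_1}\ot\cdots\ot v_{x_n})=t^{-1}(h\cdot v_{x_n})\ot v_{x_1}\ot\cdots\ot v_{x_{n-1}}.
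\end{equation}
A non-zero multiple of $v_{x_1}\ot\cdots\ot v_{x_n}$ is a \textbf{monomial} with \textbf{word} $(x_1,\dots,x_n)$. A word \textbf{occurs} in a tensor if its coefficient is non-zero. The $c_i$ permute the words, and the orbits are the \textbf{Hurwitz orbits}.

The Nichols algebra $\NA=\NA(V)$ has components $\NA(n)=V^{\ot n}/\ker\Omega_n$, where
\begin{equation}\label{eq:Omega}
\Omega_n=(1+c_1+c_2c_1+\dots+c_{n-1}\cdots c_1)(\id\ot\Omega_{n-1})
\end{equation}
is the braided symmetrizer. Thus $\NA(n)$ is a direct sum over the Hurwitz orbits. We use the same symbol for a tensor and for its class. The skew derivations $\partial_x$ are defined by $\Delta_{n-1,1}(u)=\sum_x\partial_x(u)\ot v_x$. They satisfy
\begin{equation}\label{eq:der}
\begin{aligned}
\partial_x(uv)&=u\,\partial_x(v)+\partial_x(u)(x\cdot v),\\
\Omega_n(u)&=\sum_{x\in X}\Omega_{n-1}(\partial_xu)\ot v_x.
\end{aligned}
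\end{equation}

By a \textbf{coideal subalgebra} we mean a left coideal subalgebra of $\NA$ in the category of $\mathbb{N}_0$-graded $\fK G_X$-comodules. We say that $V$ has \textbf{property (P)} if all of them are generated in degree one. For $S\subseteq X$ let $S^c=X\setminus S$, let $V_S$ be the span of the $v_x$ with $x\in S$, let $A_S$ be the subalgebra generated by $V_S$, and let
\[K_S=\bigcap_{y\in S^c}\ker\partial_y.\]
The following observation is \cite[Proposition~2.10]{HS}.

\begin{lem}\label{le:AK}
The spaces $A_S\subseteq K_S$ are coideal subalgebras. Property (P) holds if and only if $A_S=K_S$ for all $S\subseteq X$. These equalities pass to subracks.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:der}, the primitivity of the $v_x$, and $\Delta\partial_y=(\id\ot\partial_y)\Delta$. The degree one part of a coideal subalgebra $C$ is some $V_S$. Then $\Delta_{n-1,1}(C(n))\subseteq\NA\ot V_S$, and hence $A_S\subseteq C\subseteq K_S$. Finally, the Nichols algebra of a subrack $Y$ is $A_Y$, with the same $\partial_y$ for $y\in Y$, and the other $\partial_x$ vanish on it.
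\end{proof}

Let $\TT_n$ be the rack of transpositions of $\mathbb{S}_n$, $n\ge3$. The \textbf{tetrahedron} $\cT=\{a,b,c,d\}$ is given by
\[\varphi_a=(b\,c\,d),\quad\varphi_b=(a\,d\,c),\quad\varphi_c=(a\,b\,d),\quad\varphi_d=(a\,c\,b),\]
and the \textbf{cube} $\cB=\{a,b,c,d,e,f\}$ by
\begin{gather*}
\varphi_a=(b\,c\,d\,e),\quad\varphi_b=(a\,e\,f\,c),\quad\varphi_c=(a\,b\,f\,d),\\
\varphi_d=(a\,c\,f\,e),\quad\varphi_e=(a\,d\,f\,b),\quad\varphi_f=(b\,e\,d\,c).
\end{gather*}
Both $\cT$ and $\cB$ are generated by any two non-commuting elements.

The module $V$ is induced from a character $\rho$ of the centralizer of one element $x\in X$, and $\rho(x)=t$. After rescaling the basis, $q$ takes values in the image of $\rho$. For the racks above, the centralizers are known from \cite[Proposition~3.2]{AFGV}, \cite[Lemma~33]{HLV} and \cite[Lemma~5.10]{GHV}. We use the parameters of \cite{HS}.
\begin{itemize}
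\item For $\TT_n$ all squares of elements of $X$ are equal and central. The centralizer of $(1\,2)$ is generated by $(1\,2)$ and the $(i\,j)$ with $i,j>2$. If $n\ge4$, we write $\rho((i\,j))=\lambda t$, where $\lambda^2=1$.
\item For $\cT$ the centralizer of $a$ is generated by $a$ and $bd$, and $(bd)^2=a^4$. We write $\rho(bd)=\lambda$, where $\lambda^2=t^4$.
\item For $\cB$ all fourth powers of elements of $X$ are equal and central. The centralizer of $a$ is generated by $a$ and $f$. We write $\rho(f)=\lambda t$, where $\lambda^4=1$.
\end{itemize}

Let $H_M(z)$ be the Hilbert series of a graded space $M$, and let $(n)=1+z+\dots+z^{n-1}$.

\begin{thm}[{\cite[Table~1]{GHV}, \cite{V}, \cite[Proposition~36, Table~4]{HLV}}]\label{thm:known}
The Hilbert series of $\NA$ is
\begin{enumerate}
\item $(2)^2(3)^2(4)^2$ for $\TT_4$ with $t=-1$, and for $\cB$ with $t=-1$, $\lambda=1$,
\item $(4)^4(5)^2(6)^4$ for $\TT_5$ with $t=-1$,
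\item $(6)^4(1+z^2)^2$ for $\cT$ with $t^2+t+1=0$, $\lambda=-t^{-1}$.
\end{enumerate}
\end{thm}

\section{Hilbert series of left coideal subalgebras}\label{se:Hilbert}

The first lemma is well known, see \cite[Section~6.3]{HSch}. The proof is adapted from \cite[Theorem~4.1]{BLM}. We write $K^+$ for the part of positive degree of $K$.

\begin{lem}\label{le:free}
Let $K\subseteq L$ be coideal subalgebras. Then $H_L=H_KH_{L/LK^+}$.
\end{lem}

\begin{proof}
Let $\pi:L\to L/LK^+$ be the canonical map. Choose $l_j\in L$, homogeneous for both gradings, such that the $\pi(l_j)$ form a basis. They generate $L$ as a right $K$-module, by induction on the degree. Assume that $\sum_jl_jk_j=0$ with $k_j\in K$ not all zero, and let $m$ be the largest degree of an $l_j$ with $k_j\ne0$. We have $\Delta(k_j)\in k_j\ot1+\NA\ot K^+$ and $(\NA\ot L)(\NA\ot K^+)\subseteq\NA\ot LK^+$. Apply $(\id\ot\pi)\Delta$ and take the part of degree $m$ in the second factor. This gives $\sum g_j\cdot k_j\ot\pi(l_j)=0$, where the sum is over the $l_j$ of degree $m$ and $g_j$ is the $G_X$-degree of $l_j$. This is a contradiction, so the $l_j$ form a $K$-basis.
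\end{proof}

In particular, $P_S=H_{K_S}/H_{A_S}$ has non-negative integer coefficients, and $P_S=1$ if and only if $A_S=K_S$.

\begin{prop}\label{pr:product}
Assume that the values of $q$ are roots of unity. Then
\[H_\NA=P_S\,H_{A_S}H_{A_{S^c}}\quad\text{for all }S\subseteq X.\]
\end{prop}

\begin{proof}
We write operators on $V^{\ot n}$ as matrices indexed by words. Let $M\mapsto M^*$ be transposition followed by the automorphism of the cyclotomic field which inverts roots of unity. Then $c_i^*=c_i^{-1}$. Now $\Omega_n=\sum_{\sigma\in\mathbb{S}_n}c_\sigma$, where $c_\sigma$ is the positive lift of $\sigma$. For the longest permutation $\sigma_0$ we have $c_{\sigma_0}=c_{\sigma_0\sigma^{-1}}c_\sigma$. Hence $\Omega_n^*=c_{\sigma_0}^{-1}\Omega_n$. Therefore any set of rows of $\Omega_n$ has the same rank as the corresponding set of columns.

Consider the words with last letter in $S^c$. Their columns have rank $\dim(\NA V_{S^c})(n)$. By \eqref{eq:der}, their rows have rank $\dim\NA(n)-\dim K_S(n)$. Thus $H_{K_S}=H_{\NA/\NA V_{S^c}}$. Now apply Lemma~\ref{le:free} to $A_{S^c}\subseteq\NA$.
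\end{proof}

\begin{cor}\label{co:criterion}
Assume that the values of $q$ are roots of unity, and let $S\subseteq X$.
\begin{enumerate}
\item If $\NA=A_SA_{S^c}$, then $P_S=P_{S^c}=1$, and the multiplication $A_S\ot A_{S^c}\to\NA$ is bijective.
\item Assume that $H_\NA$ is a polynomial whose roots are roots of unity of order at most $6$. If $\NA(n)\subseteq A_SA_{S^c}$ for all $n\le3$, then $P_S=1$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Proposition~\ref{pr:product}, since $P_S$ and $P_{S^c}$ have non-negative coefficients.

(2) For the same reason $P_S\equiv1\bmod z^4$. Moreover, $P_S$ is an integer polynomial dividing $H_\NA$, and $P_S(1)>0$. Hence it is a product of cyclotomic polynomials $\Phi_2,\dots,\Phi_6$. Let $p_k$ be the sum of the $k$-th powers of its inverse roots. By Newton's identities, $p_1=p_2=p_3=0$. But the factors $\Phi_2,\dots,\Phi_6$ contribute $-2,-3,-4,-6,-1$, respectively, to $3p_1+2p_2+p_3$. So there are no factors.
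\end{proof}

\section{Extensions in degrees 2, 3 and 4}\label{se:ext}

We call $V$ \textbf{slim} if for all $x\ne y$ the Hurwitz orbit of $(x,y)$ has size $\ell\in\{2,3\}$ and $c_q^\ell$ acts on $v_x\ot v_y$ by $(-1)^\ell$.

\begin{prop}\label{pr:slim}
If $V$ has property (P), then $V$ is slim.
\end{prop}

\begin{proof}
The orbit consists of words $(x_{i+1},x_i)$, $i\in\mathbb{Z}/\ell$, with $x_1=x$, $x_0=y$ and $\ell\ge2$. They have the same product, so the $x_i$ are pairwise distinct. If $c_q^\ell\ne(-1)^\ell$ on the span of the orbit, then this span contains an element $u$ with $(1+c_q)u=v_x\ot v_y$. Then $u\in K_{\{y\}}\setminus A_{\{y\}}$.

If $\ell\ge4$, let $u=(1-c_q)(v_x\ot v_y)$ and $S=\{x_0,x_2\}$. Since $\Omega_2u=(1-c_q^2)(v_x\ot v_y)$, we have $0\ne u\in K_S$. The orbit contains no word in $S^2$, and hence $u\notin A_S$.
\end{proof}

For the rest of this section let $V$ be slim, and put $s_i=-c_i$. Let $u$ be a monomial whose letters at positions $i,i+1$ are distinct. Then
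\begin{equation}\label{eq:rel}
\begin{aligned}
s_i^2u&=u,&(1+s_i)u&=0\text{ in }\NA,&&\text{if these letters commute},\\
s_i^3u&=u,&(1+s_i+s_i^2)u&=0\text{ in }\NA,&&\text{otherwise}.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:rewrite}
v_xv_y\in\fK v_{x\tri y}v_x+\fK v_yv_{x\tri y}\quad\text{for all }x\ne y.
\end{equation}

A \textbf{triangle} is a family $(x_i)_{i\in\mathbb{Z}/3}$ of distinct elements with $x_i\tri x_{i+1}=x_{i+2}$. Non-commuting elements $x,y$ form a triangle $(x,y,x\tri y)$, and they satisfy $x\tri y=y^{-1}\tri x$ and $xyx=yxy$.

A \textbf{square} is a family $(x_i)_{i\in\mathbb{Z}/4}$ of distinct elements such that $x_i$ commutes with $x_{i+2}$ but not with $x_{i+1}$, and such that the \textbf{diagonals} $d_i=x_i\tri x_{i+1}$ satisfy $d_{i+2}=d_i$. Then no $x_j$ commutes with a diagonal, and $x_ix_{i+1}\tri x_{i+2}=x_{i-1}$. Examples are $((1\,2),(2\,3),(3\,4),(4\,1))$ in $\TT_4$, and $(b,c,d,e)$ in $\cB$ with $d_0=d_1=a$.

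In both cases, with $n=3$ or $n=4$, the map $R_{n-1}$ sends the word $(x_i,\dots,x_{i+n-2})$ to $(x_{i-1},\dots,x_{i+n-3})$. Thus the product $\gamma$ of this word is independent of $i$, and $\gamma\tri x_i=x_{i+1}$ if $n=4$.

\begin{lem}\label{le:cyclic}
Let $(x_i)_{i\in\mathbb{Z}/n}$ be a triangle or a square, and let $u=v_{x_1}\ot\cdots\ot v_{x_{n-1}}$. Then $\sum_{i=0}^{n-1}(-R_{n-1})^iu=0$ in $\NA$.
\end{lem}

\begin{proof}
For $n=3$ this is \eqref{eq:rel}. Let $n=4$, $s=s_1$, $r=s_2$ and $R=R_3=sr$. The words of $su$, $rsu$, $s^2u$, $rs^2u$, $srs^2u$ are
\[(d_1,x_1,x_3),\ (d_1,x_3,x_1),\ (x_2,d_1,x_3),\ (x_2,x_0,d_1),\ (x_0,x_2,d_1).\]
By \eqref{eq:rel}, each of the six terms of
\begin{multline*}
(1+s+s^2)u-(1+r)su+(1+s+s^2)rsu\\
-(1+r+r^2)s^2u+(1+s)rs^2u-(1+r+r^2)srs^2u
\end{multline*}
vanishes in $\NA$. The sum equals $u+srsu+s^2rsu-r^2s^2u-rsrs^2u-r^2srs^2u$. The braid relation and $s^3u=u$ give $rsrs^2u=Ru$, $r^2srs^2u=srsu$ and $s^2rs=R^2$. Finally, $R^3u=rs^2(rs^2u)=r^2s^2u$, since $x_2$ and $x_0$ commute.
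\end{proof}

\begin{thm}\label{thm:polygon}
Assume that $V$ has property (P). Let $(x_i)_{i\in\mathbb{Z}/n}$ be a triangle or a square, and let $y\in X$ commute with none of the $x_i$.
\begin{enumerate}
\item If $n=3$, then $x_i\tri y=x_{i+1}$ for all $i$. Hence $\{y,x_0,x_1,x_2\}$ is a subrack isomorphic to $\cT$.
\item If $n=4$ and $y$ commutes with both diagonals, then $y$ lies in the subrack $Y$ generated by the $x_i$.
\end{enumerate}
\end{thm}

\begin{proof}
If $n=4$, we assume that $y\notin Y$ commutes with the diagonals, and we derive a contradiction. Let $x_i'=y^{-1}\tri x_i=x_i\tri y$ and
\[S=\{x_2,\dots,x_n\}\cup\{x_1',\dots,x_{n-1}'\},\]
where $x_n=x_0$. Note that $y\notin S$. With $u$ as in Lemma~\ref{le:cyclic} put
\[W=v_y\ot y^{-1}\cdot u,\qquad Z=\sum_{i=0}^{n-1}(-R_n)^iW.\]

\emph{Step 1. $Z\in K_S$.} Write $R_{n-1}^iu=u'\ot u''$ with $u'$ of length $i$. By induction on $i\le n-1$ we get $R_n^iW=u'\ot v_y\ot y^{-1}\cdot u''$. Its word is
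\[(x_{1-i},\dots,x_0,y,x_1',\dots,x_{n-1-i}'),\]
and $y$ is its only letter outside $S$. By \eqref{eq:der}, $\partial_y(R_n^iW)=R_{n-1}^iu$. Thus $\partial_yZ=0$ by Lemma~\ref{le:cyclic}.

\emph{Step 2. Let $(z_1,\dots,z_n)=(x_2,\dots,x_n,y)$ be the word of $R_n^{n-1}W$. Then $z_i\cdots z_{j-1}\tri z_j\notin S$ for all $i<j$.}

For $n=3$ these elements are $x_1$, $x_0'$ and $\gamma\tri y$. The $x_i'$ are pairwise distinct and differ from $y$. Moreover, $x_i'\ne x_i$, and $x_i'\ne x_{i-1}=x_i\tri x_{i+1}$. Hence $x_1,x_0'\notin S$. For each $i$, the element $\gamma\tri y=x_i\tri x_{i+1}'$ differs from $x_i=x_i\tri x_i$ and from $x_i'=x_i\tri y$.

For $n=4$ the elements are $d_0,d_1,x_1,x_0'$ and $\gamma\tri y$, since $x_3x_0\tri y=x_0d_1\tri y=x_0'$. No $x_i'$ lies in $Y$, so the first four are not in $S$. Since $\gamma\tri d_0=d_1$, the element $\gamma\tri y$ commutes with $d_1$. No element of $S$ does.

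\emph{Step 3.} Let $w=(z_1\cdots z_{n-1}\tri z_n,\dots,z_1\tri z_2,z_1)$. Explicitly,
\[w=(\gamma\tri y,x_1,x_2)\quad\text{or}\quad w=(\gamma\tri y,x_1,d_0,x_2).\]
By \eqref{eq:Omega}, the first letter of a monomial $m$ appears in every word occurring in $\Omega_nm$. By Step~2, the only letter of $w$ in $S$ is the last one. Suppose that $m$ begins with a letter in $S$ and that $w$ occurs in $\Omega_nm$. Then this letter is $z_1$, and only the summand $c_{n-1}\cdots c_1$ in \eqref{eq:Omega} contributes. The rest of $m$ has to produce the word built in the same way from $(z_2,\dots,z_n)$. By induction we conclude the following. If the first $n-1$ letters of $m$ lie in $S$, then $w$ occurs in $\Omega_nm$ if and only if $m$ has the word $(z_1,\dots,z_n)$. In that case the $w$-component of $\Omega_nm$ is $c_{\sigma_0}m$.

Since $y\notin S$, the word $w$ does not occur in $\Omega_n(A_S(n))$. By Step~1 and (P), it does not occur in $\Omega_nZ$. It occurs in $\Omega_nR_n^{n-1}W$. It does not occur in $\Omega_nR_n^iW$ for $0<i<n-1$, since the first letter $x_{1-i}$ lies in $S\setminus\{x_2\}$. Therefore $w$ occurs in $\Omega_nW$. So $y$ is a letter of $w$, necessarily the first, and $x_1'$ is one of the other letters. For $n=4$ this contradicts $x_1'\notin Y$. For $n=3$ it means that $x_1'=x_2$, and (1) follows by cyclic symmetry.
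\end{proof}

\section{The racks $\TT_n$, $\cT$ and $\cB$}\label{se:examples}

\subsection{Two-cocycles}

\begin{lem}\label{le:parameters}
For $X\in\{\TT_n,\cT,\cB\}$, the module $V$ is slim exactly in the following cases.
\begin{enumerate}
\item $X=\TT_3$ and $t^3=-1$, or $X=\TT_n$ with $n\ge4$ and $t=-1$.
\item $X=\cT$, $t^6=1$ and $\lambda=-t^{-1}$.
\item $X=\cB$, $t^4=1$ and $\lambda=-t$.
\end{enumerate}
In each case we may assume that the values of $q$ are roots of unity.
\end{lem}

\begin{proof}
In these racks all non-commuting pairs are conjugate and have Hurwitz orbits of size three. For such a pair, \eqref{eq:rot} gives $c_q^3(v_x\ot v_y)=t^{-3}((xy)^2\cdot v_y)\ot(xy\cdot v_x)$. This is $t^{-3}\kappa\,v_x\ot v_y$, where $(xy)^3\cdot v_x=\kappa v_x$. So the condition is $\kappa=-t^3$.

For $\TT_n$ we have $(xy)^3=x^6$ and $\kappa=t^6$. For $\cT$ the element $(bd)^3$ is central, and $\kappa=\lambda^3$. For $\cB$ we have $(ab)^3=ab^2ab^2=afb^4$ and $\kappa=\lambda t^6$. Distinct commuting elements exist for $\TT_n$ with $n\ge4$ and for $\cB$, and they give the condition $(\lambda t)^2=1$. Solving these equations yields the list. In all cases $\rho$ has finite order.
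\end{proof}

\begin{lem}\label{le:twist}
Let $X=\cT$ and let $V$ be slim. Let $(x_i)$ be a triangle and $y$ the fourth element. Then $h=yx_0x_1=x_0x_1y$ is central, and $\theta=R_3^3$ acts by $-t^{-3}$ on all monomials of length three with product $h$.
\end{lem}

\begin{proof}
The element $h$ is conjugate to $abd$. The latter fixes all elements of $\cT$, so it is central. It acts on $v_a$, and hence on $V$, by $t\lambda=-1$. Now apply \eqref{eq:rot} three times.
\end{proof}

\begin{prop}\label{pr:tetra}
If $X=\cT$ and $V$ has property (P), then $t^3=1$.
\end{prop}

\begin{proof}
We use the proof of Theorem~\ref{thm:polygon} with $n=3$. Now $W$ has the word $(y,x_2,x_0)$, and $w=(y,x_1,x_2)$. The $w$-component of $\Omega_3Z$ is
\[c_2W+c_2c_1c_2R_3^2W=(1+\theta)c_2W=(1-t^{-3})c_2W,\]
and it has to vanish.
\end{proof}

\subsection{Generation in degree one}

For stars in Fomin-Kirillov algebras, the following decomposition goes back to \cite{FP}. See also \cite[Section~4]{BLM}.

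\begin{lem}\label{le:subrack}
Let $V$ be slim. If $x\notin S$ and $x\tri S=S$, then $v_xA_S\subseteq A_Sv_x+A_S$. In particular, $\NA=A_{Y^c}A_Y$ for every subrack $Y$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:rewrite} by induction on the degree. It implies that $A_{Y^c}A_Y$ is a left ideal.
\end{proof}

\begin{lem}\label{le:three}
Let $X\in\{\TT_n,\cT,\cB\}$ and let $V$ be slim, with $t^3=1$ if $X=\cT$. Then $\NA(m)\subseteq A_SA_{S^c}$ for all $S\subseteq X$ and $m\le3$.
\end{lem}

\begin{proof}
Let $J=V_S\NA+\NA V_{S^c}$. By induction it suffices to show that $\NA(m)\subseteq J$ for $m=2,3$. Only words beginning in $S^c$ and ending in $S$ matter. For $m=2$ we apply \eqref{eq:rewrite}. For $m=3$, applying \eqref{eq:rewrite} to the last two letters if necessary, we reduce to a monomial $u$ with word $(y,x,x')$, where $y\notin S$ and $x,x'\in S$.

Assume that $u\notin J$. We compute modulo $J$, using \eqref{eq:rel}. The relation for the first two letters shows that $y$ does not commute with $x$, that $y\tri x\notin S$, and that $u\equiv-s_1u$. The relation for the last two letters of $s_1u$ shows that $y$ does not commute with $x'$, that $y\tri x'\in S$, and that
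\[u\equiv s_2^2s_1u.\]
The word $(y\tri x,x',y\tri x')$ of this monomial has the same form as that of $u$, so the argument can be repeated. Hence $y\tri x$ commutes neither with $x'$ nor with $y\tri x'$. Thus $x'$ commutes with no element of the triangle $(y,x,y\tri x)$.

This is impossible in $\TT_n$ and in $\cB$. In $\cT$, Lemma~\ref{le:twist} gives $u\equiv(s_2^2s_1)^2u=\theta u=-u$. So $u\in J$, a contradiction.
\end{proof}

\begin{thm}\label{thm:positive}
Property (P) holds for $\TT_3$ with $t^3=-1$ and for all modules in Theorem~\ref{thm:known}.
\end{thm}

\begin{proof}
These modules are slim by Lemma~\ref{le:parameters}. In $\TT_3$ one of $S,S^c$ is empty or a one-element subrack, so Lemma~\ref{le:subrack} and Corollary~\ref{co:criterion}~(1) apply. In the other cases use Theorem~\ref{thm:known}, Lemma~\ref{le:three} and Corollary~\ref{co:criterion}~(2).
\end{proof}

\subsection{The rack $\TT_6$}

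\begin{thm}\label{thm:T6}
If $X=\TT_n$ with $n\ge6$, then $V$ does not have property (P).
\end{thm}

\begin{proof}
By Lemma~\ref{le:AK} we may assume that $X$ is the rack of transpositions of $\{0,\dots,5\}$. Suppose that (P) holds. Then $V$ is slim and $t=-1$, so $v_x^2=0$ for all $x$. All congruences below are modulo $2$.

\emph{Step 1.} Let $S=\{12,23,24,25,35,45,50\}$, where $ij$ stands for $(i\,j)$, and let $x=(3\,4)$. The permutation $(1\,5\,0\,2)$ maps $S\cup\{x\}$ onto $S^c$. Since $x\tri S=S$, Lemma~\ref{le:subrack} gives $A_{S\cup\{x\}}=A_S+A_Sv_x$. Applying $\partial_x$ shows that this space has Hilbert series $(1+z)H_{A_S}$. By Proposition~\ref{pr:product},
\[H_\NA=(1+z)H_{A_S}^2.\]

Let $C$ be the subalgebra generated by the $v_{(0\,j)}$ with $1\le j\le5$, and $C'$ the one generated by those with $2\le j\le5$. Let $Y$ be the subrack of transpositions of $\{1,\dots,5\}$. By Lemma~\ref{le:subrack} and Corollary~\ref{co:criterion}~(1), the multiplication $C\ot A_Y\to\NA$ is bijective. By Theorem~\ref{thm:known}, $H_{A_Y}$ is a square. Hence $H_C$ is $1+z$ times the square of an integer power series, and therefore
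\begin{equation}\label{eq:parity}
\dim C(6)\equiv\dim C(7).
\end{equation}
In the same way, $H_{C'}$ is the quotient of the series for $\TT_5$ by that for $\TT_4$:
\[H_{C'}=\big((1+z^2)(1+z^3)(5)(6)\big)^2=(1+2z+4z^2+7z^3+\cdots)^2.\]
Thus $\dim C'(6)$ is odd and $\dim C'(7)$ is even.

\emph{Step 2.} All words in a Hurwitz orbit have the same product in $\mathbb{S}_6$ and generate the same subgroup. Hence $C(m)=\bigoplus_{I,h}C(m)_{I,h}$, where $h\in\mathbb{S}_6$ is the product of a word and $I$ is the set of those $j$ for which $(0\,j)$ appears in it. The group
\[D=\langle(2\,3),(4\,5),(2\,4)(3\,5)\rangle\]
of order $8$ permutes these summands, through lifts to $G_X$. Modulo $2$, only the pairs $(I,h)$ fixed by $D$ count. For $m\in\{6,7\}$ this leaves $I=\{2,\dots,5\}$ and $I=\{1,\dots,5\}$. The first set contributes $\dim C'(m)$, by the same argument for $C'$. For the second, $h$ lies in the centralizer $\langle(0\,1),(2\,3)(4\,5)\rangle$ of $D$.

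We bound the length of a word with $I=\{1,\dots,5\}$, as is usual for star factorizations \cite{IR}. If $(0\,j)$ appears exactly once, then $h(j)=0$ or $(0\,h(j))$ appears to its left. So if $h$ fixes $j\ne0$, then $(0\,j)$ appears at least twice. If $h$ exchanges $j,j'\ne0$, then one of $(0\,j)$, $(0\,j')$ appears at least twice. Hence the length is at least $8$ unless $h=h_0=(0\,1)(2\,3)(4\,5)$. For $h_0$ it is at least $7$, and in length $7$ the letter $(0\,1)$ appears exactly once. We conclude that
\[\dim C(6)\equiv1,\qquad\dim C(7)\equiv\dim C(7)_{h_0}.\]
Here the index $I$ is omitted, since $h_0$ has no fixed point.

\emph{Step 3.} The map $C'\ot C'\to\NA$, $u\ot v\mapsto uv_{(0\,1)}v$, is injective. Indeed, $\partial_{(0\,1)}$ sends the image of $u\ot v$ to $u\,((0\,1)\cdot v)$, and $(0\,1)\cdot v\in A_Y$. Therefore
\[\dim C(7)_{h_0}=\sum_{(i,g,g')}\dim C'(i)_g\,\dim C'(6-i)_{g'},\]
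where $0\le i\le6$, the permutations $g,g'$ fix $1$, and $g\,(0\,1)\,g'=h_0$. Again only the triples fixed by $D$ count. They satisfy $\{g,g'\}=\{\id,(2\,3)(4\,5)\}$, and they are paired off by $(i,g,g')\mapsto(6-i,g',g)$. So $\dim C(7)$ is even, in contradiction to \eqref{eq:parity}.
\end{proof}

\section{Racks with property (P)}\label{se:subracks}

\begin{prop}\label{pr:racks}
Assume that $V$ has property (P) and $|X|>1$. Then $X$ is isomorphic to $\cT$, $\cB$, or $\TT_n$ for some $n\ge3$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:slim}, $V$ is slim. Since $X$ is indecomposable, for every proper subrack $Y$ there is an element $y\notin Y$ which does not commute with all of $Y$. We call it a \textbf{neighbour} of $Y$. The elements commuting with $y$ form a subrack.

(1) Assume that $X$ has a subrack $Y\cong\cT$. A neighbour $y$ commutes with at most one element of $Y$. Hence it commutes with no element of some triangle in $Y$, and Theorem~\ref{thm:polygon}~(1) gives $y\in Y$. Thus $X=Y$. From now on we assume that $X$ has no such subrack. By the same theorem,
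\begin{equation}\label{eq:meets}
\text{each element of $X$ commutes with a member of each triangle.}
\end{equation}

(2) Assume that $X$ has a subrack $Y\cong\cB$. The elements of $Y$ commuting with a neighbour $y$ commute with each other, so we may assume that they lie in $\{a,f\}$. By \eqref{eq:meets} for the triangle $(a,b,c)$, the element $y$ commutes with $a$. This contradicts Theorem~\ref{thm:polygon}~(2) for the square $(b,c,d,e)$. Thus $X=Y$. From now on we assume that $X$ has no such subrack either.

(3) We claim that $\varphi_x^2=\id$ for all $x$. Otherwise there are elements $y_i=x^i\tri y_0$ with $y_2\ne y_0$, and all $(x,y_i,y_{i+1})$ are triangles. By \eqref{eq:meets}, $y_2$ commutes with $y_0$. Let $f=y_1\tri y_0$. Since $y_1\tri y_2=x$, the elements $x$ and $f$ are distinct and commute. Applying powers of $x$ shows that $y_i$ commutes with $y_{i+2}$ and that $(y_{i+1},y_i,f)$ is a triangle for all $i$. Hence $y_i$ acts by
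\[x\mapsto y_{i-1}\mapsto f\mapsto y_{i+1}\mapsto x,\]
and $f\tri y_{i+1}=y_i$. So the orbit of $x$ under $y_0$ has length four. Conjugation by $xy_0x$ exchanges $x$ and $y_0$, and therefore the orbit of $y_0$ under $x$ has length four as well. Thus $(x,y_0,y_1,y_2,y_3,f)$ satisfies the table of $\cB$, a contradiction.

(4) By (3), every triangle is a subrack $\TT_3$. Choose a subrack $Y=\TT_n$ with $n$ maximal, and assume that it has a neighbour $y$. Write $i\sim j$ if $i=j$ or $y$ commutes with $(i\,j)$. This is an equivalence relation on $\{1,\dots,n\}$. It has exactly two classes, by \eqref{eq:meets} and the choice of $y$. If $\{i,k\}$ and $\{j,l\}$ are two-element subsets of different classes, then the square $((i\,j),(j\,k),(k\,l),(l\,i))$ contradicts Theorem~\ref{thm:polygon}~(2). So we may assume that the classes are $\{1\}$ and $\{2,\dots,n\}$.

Then $\varphi_y,\varphi_{(1\,2)},\dots,\varphi_{(n-1\;n)}$ satisfy the Coxeter relations. They define an action of the symmetric group of $\{0,\dots,n\}$ on $X$, in which $(0\,1)$ acts by $\varphi_y$. The centralizer of $(0\,1)$ fixes $y$. Hence $\sigma(0\,1)\sigma^{-1}\mapsto\sigma(y)$ is a well-defined equivariant morphism of racks $\TT_{n+1}\to X$. It maps $(1\,2)$ to $y\tri((1\,2)\tri y)=(1\,2)$, so it is the identity on $Y$. It maps $(0\,1)$ to $y$, and $(0\,j)$ to $(1\,j)\tri y=y\tri(1\,j)$ for $j\ge2$. These elements are distinct and lie outside $Y$. So the morphism is injective, contrary to the maximality of $n$. Thus $X=Y$.
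\end{proof}

We call $V$ \textbf{exceptional} if
\[X=\cT,\ t=1,\ \lambda=-1,\qquad\text{or}\qquad X=\cB,\ t^4=1,\ t\ne-1,\ \lambda=-t.\]
These are four braided vector spaces.

\begin{thm}\label{thm:main}
Let $X$ be a finite indecomposable rack which is a conjugacy class of a group, let $q$ be a two-cocycle, and let $V$ be the corresponding Yetter-Drinfeld module over $\fK G_X$. Assume that $V$ is not exceptional. Then the following are equivalent.
\begin{enumerate}
\item Every left coideal subalgebra of $\NA(V)$ in the category of $\mathbb{N}_0$-graded $\fK G_X$-comodules is generated in degree one.
\item Up to isomorphism, $V$ is one of the following:
\begin{enumerate}
\item $X=\TT_3$, and $t=-1$ or $t^2-t+1=0$,
\item $X=\TT_4$ or $X=\TT_5$, $t=-1$ and $\lambda\in\{1,-1\}$,
\item $X=\cT$, $t^2+t+1=0$ and $\lambda=-t^{-1}$,
\item $X=\cB$, $t=-1$ and $\lambda=1$,
\item $|X|=1$, and $q$ is arbitrary.
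\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
If $|X|=1$, then $K_\emptyset=\fK=A_\emptyset$ and $K_X=\NA=A_X$. In the other cases, (2) implies (1) by Theorem~\ref{thm:positive}.

Assume (1) and $|X|>1$. By Proposition~\ref{pr:racks} and Theorem~\ref{thm:T6}, $X$ is one of $\TT_3,\TT_4,\TT_5,\cT,\cB$. By Proposition~\ref{pr:slim}, the parameters are as in Lemma~\ref{le:parameters}. For $\cT$ we also have $t^3=1$ by Proposition~\ref{pr:tetra}. This leaves the modules in (2) and the exceptional ones.
\end{proof}

\begin{rema}\label{re:exceptional}
According to \cite[Theorems~6.6~(3) and 7.6~(2),~(3)]{HS}, the exceptional modules do not have property (P). Using GAP, an element of $K_S\setminus A_S$ was found there in degree $11$ for $\cT$ with $S=\{a,b\}$. For $\cB$ with $S=\{a,b,c\}$, one was found in degree $11$ if $t=1$ and in degree $7$ if $t^2=-1$. We have neither reproved nor checked these three statements. With them, the assumption on $V$ in Theorem~\ref{thm:main} can be dropped, which gives \cite[Theorem~8.8]{HS}.

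They are not needed if one considers only finite-dimensional Nichols algebras. Indeed, for $t=1$ each $v_x$ generates a polynomial ring, and for $\cB$ with $t^2=-1$ the Nichols algebra is infinite-dimensional by the classification over finite solvable groups in \cite{AHV}.
\end{rema}

\end{document}
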